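# The sub-additive local variational principle for all countable amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Yan proved a local variational principle for sub-additive potentials of amenable group actions. They assumed a quasi-monotonicity condition, and also that the group is abelian or the potential is strongly sub-additive. We remove all of these assumptions. Our theorem allows upper semicontinuous potentials with values in $[-\infty,\infty)$. It holds for every finite open cover of a random dynamical system, so it also removes the hypotheses "factor good" and $(\spadesuit)$ from the main theorem of Dooley and Zhang. We determine exactly which Følner sequences compute the pressure and Lyapunov exponents of all sub-additive potentials. Finally, we prove a Kingman theorem for all countable amenable groups and deduce an almost sure form of the principle.

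## 1. Introduction

Throughout, $G$ is a countably infinite amenable group with identity $e$.

### 1.1. Previous results

For a finite open cover $\mathcal U$ and a sub-additive potential $\mathcal F=(f_F)$, the local variational principle is the identity
$$P(\mathcal F,\mathcal U)=\max_{\mu\ \mathrm{invariant}}\{h_\mu(\mathcal U)+\mathcal F_*(\mu)\}.\tag{1}$$
For a single transformation it is due to Huang and Yi [HY] in the additive case and to Zhang [Z] in the sub-additive case. The global sub-additive principle is due to Cao, Feng and Huang [CFH]. For amenable groups, the best results I know are the following.

* Huang, Ye and Zhang [HYZ] proved (1) for $\mathcal F=0$.
* Liang and Yan [LY] proved (1) for continuous real-valued potentials satisfying condition (C3) below. They require that $G$ be abelian or that $\mathcal F$ be strongly sub-additive, meaning $f_{E\cup F}+f_{E\cap F}\le f_E+f_F$.
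* Dooley and Zhang [DZ] extended (1) to random dynamical systems under three hypotheses. The potential must be monotone, unless $G$ has a Følner sequence of tiles. The cover must be "factor good". The potential must satisfy an assumption $(\spadesuit)$, which they verify for abelian groups and for strongly sub-additive potentials.
* Briceño and Iommi [BI1] proved a global principle for asymptotically additive potentials.

These results miss simple examples. Let $G$ be the discrete Heisenberg group. For $x\in\{0,1\}^G$, let $f_F(x)$ be the independence number of the subgraph of a Cayley graph induced on $\{g\in F:x_g=1\}$. This potential is monotone and sub-additive, but not strongly sub-additive.

### 1.2. Setting

A nonempty finite set $F\subset G$ is *$(K,\varepsilon)$-invariant* if $|KF\setminus F|\le\varepsilon|F|$. A *Følner sequence* is eventually $(K,\varepsilon)$-invariant for every finite $K$ and every $\varepsilon>0$. For a function $a$ of finite subsets of $G$, put
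$$\bar a=\limsup_F\frac{a(F)}{|F|}:=\inf_{K,\varepsilon}\ \sup\Big\{\frac{a(F)}{|F|}:F\text{ is }(K,\varepsilon)\text{-invariant}\Big\}.$$
Then $\limsup_n a(F_n)/|F_n|\le\bar a$ for every Følner sequence, and $a(F_n)/|F_n|\to\bar a$ for some Følner sequence.

We work in the random setting of [DZ]. **The setting of [LY] is the case where $\Omega$ is a single point.** A *system* consists of:

* a Lebesgue probability space $(\Omega,\mathbb P)$, complete and possibly with atoms, with a measure-preserving $G$-action;
* a compact metric space $X$ and a measurable set $\mathcal E\subset\Omega\times X$ with nonempty compact fibres $\mathcal E_\omega$;
* a measurable action $g(\omega,x)=(g\omega,g_\omega x)$ of $G$ on $\mathcal E$, with each $g_\omega:\mathcal E_\omega\to\mathcal E_{g\omega}$ continuous.

An *open cover* $\mathcal U$ is a finite measurable cover of $\mathcal E$ whose members have relatively open fibres. Put $\mathcal U_F=\bigvee_{g\in F}g^{-1}\mathcal U$.

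A *sub-additive potential* is a family $\mathcal F=(f_F)$ of measurable functions $\mathcal E\to[-\infty,\infty)$, indexed by finite sets $F\subset G$ and upper semicontinuous (u.s.c.) on each fibre. We require $f_\emptyset=0$, $f_{\{e\}}(\omega,x)\le b(\omega)$ for some integrable $b:\Omega\to\mathbb R$, and:

**(C1)** $f_{E\cup F}\le f_E+f_F$ whenever $E\cap F=\emptyset$.

**(C2)** $f_{Fg}=f_F\circ g$.

The following condition is assumed only where we say so.

**(C3)** For some integrable $b'$, $f_E(\omega,x)\le f_{E\cup\{g\}}(\omega,x)+b'(g\omega)$ for all finite $E$ and all $g\notin E$.

In [LY], (C3) is stated for nonempty $E$. For real-valued potentials the case $E=\emptyset$ follows from the case $|E|=1$ and (C1).

Define
$$P_F(\omega)=\inf\sum_j\ \sup_{x\in W_j}\exp f_F(\omega,x),$$
where the infimum is over finite Borel covers $(W_j)$ of $\mathcal E_\omega$ that refine the trace of $\mathcal U_F$ on $\mathcal E_\omega$.

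Let $\mathcal M$ be the set of probability measures on $\mathcal E$ with marginal $\mathbb P$, and let $\mathcal M_G$ be the set of invariant ones. For $\mu\in\mathcal M$ with disintegration $(\mu_\omega)$ and a finite measurable partition $\alpha$, let $H_\mu(\alpha)=\int H_{\mu_\omega}(\alpha)\,d\mathbb P$ be the averaged Shannon entropy on the fibres. For a cover $\mathcal V$, let $H_\mu(\mathcal V)$ be the infimum of $H_\mu(\alpha)$ over such partitions refining $\mathcal V$. For $\mu\in\mathcal M_G$, set
$$h_\mu(\mathcal U)=\lim_n\frac{H_\mu(\mathcal U_{F_n})}{|F_n|},\qquad \mathcal F_*(\mu)=\limsup_F\frac1{|F|}\int f_F\,d\mu,\qquad P(\mathcal F,\mathcal U)=\limsup_F\frac1{|F|}\int\log P_F\,d\mathbb P .$$
The first limit is the same for all Følner sequences, by the Ornstein–Weiss lemma recalled in Section 2. Theorem B shows that the other two definitions agree with those of [LY] and [DZ] under their hypotheses.

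### 1.3. New results

**Theorem A.** *For every countably infinite amenable group, every system, every open cover $\mathcal U$ and every sub-additive potential $\mathcal F$,*
$$P(\mathcal F,\mathcal U)=\max_{\mu\in\mathcal M_G}\{h_\mu(\mathcal U)+\mathcal F_*(\mu)\}.$$
*If $\mathbb P$ is ergodic, in particular if $\Omega$ is a point, then an ergodic measure attains the maximum.*

For a nonempty finite $T$, let $n_T(E)$ be the largest cardinality of a disjoint union of right translates of $T$ contained in $E$. The *packing density* of $T$ is
$$\rho(T)=\lim_m n_T(E_m)/|E_m|,$$
where $(E_m)$ is any Følner sequence. The limit exists, as shown in Section 5. A tile has packing density $1$.

Say that a Følner sequence *computes* $\mathcal F$ if the upper limits defining $P(\mathcal F,\mathcal U)$ and $\mathcal F_*(\mu)$ are limits along that sequence, for all $\mathcal U$ and all $\mu\in\mathcal M_G$.

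**Theorem B.** *Let $(F_n)$ be a Følner sequence.*

1. *It computes every sub-additive potential satisfying (C3).*
2. *It computes all sub-additive potentials on all systems if and only if $\inf_n\rho(F_n)>0$.*
3. *Suppose $\inf_n\rho(F_n)=0$. Then there are a subsequence $(T_k)$, a compact metric $G$-space $X$ with a unique invariant measure $\mu$, and a continuous real-valued sub-additive potential such that, for $\mathcal U=\{X\}$,*
$$\liminf_k\frac{\log P_{T_k}}{|T_k|}\ge-\frac12,\qquad h_\mu(\mathcal U)+\lim_k\frac1{|T_k|}\int f_{T_k}\,d\mu=-1 .$$

By Theorems A and B(1), **Theorem 1.1 of [LY] holds with both of its alternative hypotheses deleted.** Theorem A also dispenses with (C3), and Theorem B(3) shows that one then cannot use an arbitrary Følner sequence.

Two further consequences are immediate.

* If $\Omega$ is a point, the entropy of $\mu$ is $h_\mu(G)=\sup_{\mathcal U}h_\mu(\mathcal U)$ by [HYZ]. This gives the Cao–Feng–Huang principle for every amenable group:
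$$\sup_{\mathcal U}P(\mathcal F,\mathcal U)=\sup\{h_\mu(G)+\mathcal F_*(\mu):\mu\in\mathcal M_G,\ \mathcal F_*(\mu)>-\infty\}.$$
* For a factor map $\pi:X\to Y$ and an invariant measure $\nu$ on $Y$, take $\Omega=(Y,\nu)$ and $\mathcal E=\{(\pi x,x):x\in X\}$. This gives the relative local principle over $\nu$.

Our last result removes the integral over $\Omega$. A Følner sequence is *tempered* if
$$\Big|\bigcup_{k<n}F_k^{-1}F_n\Big|\le M_0|F_n|$$
for some $M_0$ and all $n$. It is *Tempelman* if this holds with $k\le n$ in place of $k<n$. Every Følner sequence has a tempered subsequence [L].

**Theorem C.** *Let $(u_F)$ be a sub-additive potential on $\Omega$, that is, with $X$ a point. Put $\gamma=\limsup_F|F|^{-1}\int u_F\,d\mathbb P$. Let $(F_n)$ be a Follower sequence satisfying one of the following:*

*(a) $(F_n)$ is a tempered Følner sequence and $(u_F)$ satisfies (C3);*

*(b) $(F_n)$ is a Tempelman Følner sequence.*

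*If $\gamma>-\infty$, then $u_{F_n}/|F_n|$ converges almost everywhere and in $L^1$ to an invariant function with integral $\gamma$. If $\mathbb P$ is ergodic, it converges almost everywhere to $\gamma$, even when $\gamma=-\infty$.*

*Consequently, for a system with $\mathbb P$ ergodic and a potential $\mathcal F$ for which (a) or (b) holds,*
$$\lim_n\frac{\log P_{F_n}(\omega)}{|F_n|}=\max_{\mu\in\mathcal M_G}\{h_\mu(\mathcal U)+\mathcal F_*(\mu)\}\quad\text{for almost every }\omega .$$

Akcoglu and Krengel [AK] proved a Kingman theorem for rectangles in $\mathbb Z^d$. Dooley, Golodets and Zhang [DGZ] proved convergence along Følner sequences of self-similar tiles, under further conditions. Along tempered sequences they identified the upper limit for strongly sub-additive families, and for bi-invariant families when the sets are tiles. Approximately additive families are treated in [P] and [BI2]. Case (a) above applies to every countably infinite amenable group.

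The proof of Theorem A has two ingredients. Averaging over an invariant random tiling replaces commutativity (Section 2). A set-cover argument gives a variational principle for each finite set $F$, with error $O(\log|F|)$ (Section 3). No zero-dimensional extension and no earlier variational principle is used.

## 2. Averaging over tilings

Call a function $a$ from finite subsets of $G$ to $[-\infty,\infty)$ *sub-additive* if $a(\emptyset)=0$ and $a(E\cup F)\le a(E)+a(F)$ for disjoint $E,F$. Call it *invariant* if $a(Fg)=a(F)$. We use two known theorems.

* **Ornstein–Weiss lemma** [LW, Theorem 6.1]. If $a$ is invariant, sub-additive and monotone under inclusion, then $a(F_n)/|F_n|\to\bar a$ along every Følner sequence.
* **Tiling theorem** [DHZ]. For all $K$ and $\varepsilon$, the group $G$ can be partitioned into right translates of finitely many $(K,\varepsilon)$-invariant finite sets.

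A *random tiling* $\tau$ consists of finite *shapes* $S_1,\dots,S_k$, each containing $e$, and random sets $C_1,\dots,C_k\subset G$, such that:

* almost surely, the sets $S_ic$ with $1\le i\le k$ and $c\in C_i$ partition $G$;
* $p_i=\Pr(c\in C_i)$ is positive and does not depend on $c$.

The expected number of tiles containing $e$ is $1$, so $\sum_ip_i|S_i|=1$. Put $\tau(a)=\sum_ip_i\,a(S_i)$.

**Lemma 2.1.** *For all $K$ and $\varepsilon$ there is a random tiling with $(K,\varepsilon)$-invariant shapes.*

*Proof.* Take the shapes from the tiling theorem, translated on the right so that they contain $e$. Consider the tuples $(C_1,\dots,C_k)\in(2^G)^k$ with $\sum_i|C_i\cap S_i^{-1}g|=1$ for all $g$. They form a nonempty compact set that is invariant under right translations. By amenability it carries an invariant probability measure. Discard the indices with $p_i=0$, for which $C_i$ is almost surely empty. ∎

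Given $\tau$, put $W=\bigcup_iS_i$, $D=WW^{-1}$, and
$$F^\circ=\{c:Wc\subset F\},\qquad \partial F=\{g:Dg\text{ meets both }F\text{ and }G\setminus F\}.$$
Directly from these definitions, $F^\circ\subset F$ and
$$F\setminus F^\circ\subset\partial F\subset DF,\qquad \partial(Fg)=(\partial F)g,\qquad \partial\Big(E\setminus\bigcup_jT_j\Big)\subset\partial E\cup\bigcup_j\partial T_j.\tag{2}$$
Also $|\partial F_n|=o(|F_n|)$ along every Følner sequence.

The next lemma plays the role of the classical average over the $k$ shifts of a $k$-periodic tiling of $\mathbb Z$, used for example in [CFH].

**Lemma 2.2.** *For every sub-additive $a$, not necessarily invariant, and every finite $F$,*
$$a(F)\le\sum_{c\in F^\circ}\sum_ip_i\,a(S_ic)+\sum_{g\in\partial F}a(\{g\})^+ .$$

*Proof.* Fix a realization of the tiling. The tiles $S_ic$ with $c\in C_i\cap F^\circ$ are disjoint subsets of $F$. Suppose $g\in F$ lies in none of them. Write $g=sc$ with $s\in S_i$ and $c\in C_i$. Then $c\notin F^\circ$, so the subset $Wc=Ws^{-1}g$ of $Dg$ is not contained in $F$. Hence $g\in\partial F$. Sub-additivity gives
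$$a(F)\le\sum_i\sum_{c\in C_i\cap F^\circ}a(S_ic)+\sum_{g\in\partial F}a(\{g\})^+ .$$
Take expectations. ∎

**Lemma 2.3.** *If $a$ is invariant and sub-additive, then $\bar a=\inf_\tau\tau(a)$.*

*Proof.* Lemma 2.2 gives $a(F)\le|F^\circ|\,\tau(a)+|\partial F|\,a(\{e\})^+$, so $\bar a\le\tau(a)$. Conversely, $\tau(a)$ is a convex combination of the numbers $a(S_i)/|S_i|$. Lemma 2.1 therefore gives $\inf_\tau\tau(a)\le\bar a$. ∎

## 3. A variational principle for each finite set

### 3.1. Measures and the entropy of a cover

We use two standard facts. Both are elementary when $\Omega$ is a point.

**(Y)** (See [CRV].) Consider the probability measures on $\Omega\times X$ with marginal $\mathbb P$. Give them the coarsest topology in which $\mu\mapsto\int u\,d\mu$ is continuous for every bounded measurable $u$ that is continuous in $x$. This space is compact and metrizable. Moreover, $\mu\mapsto\int u\,d\mu$ is lower semicontinuous for every measurable $u:\Omega\times X\to[0,\infty]$ that is lower semicontinuous in $x$.

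**(S)** (See [CV, Chapter III].) The projection to $\Omega$ of a measurable set $A\subset\Omega\times X$ is measurable. On this projection there is a measurable map $\omega\mapsto x(\omega)$ with $(\omega,x(\omega))\in A$.

Applying (Y) to the indicator of the complement of $\mathcal E$ shows that $\mathcal M$ is compact.

Suppose $f$ is measurable on $\mathcal E$, u.s.c. on fibres, and bounded above by an integrable function $b_1(\omega)$. Apply (Y) to $b_1-f$, extended by $+\infty$ outside $\mathcal E$. It follows that $\mu\mapsto\int f\,d\mu$ is u.s.c. on $\mathcal M$. In particular this map is continuous if $f$ is bounded and continuous on fibres. Hence $G$ acts continuously on $\mathcal M$.

**Lemma 3.1.** *For an open cover $\mathcal V=\{V_1,\dots,V_k\}$, the function $\mu\mapsto H_\mu(\mathcal V)$ is concave and u.s.c. on $\mathcal M$. For $0<t<1$,*
$$H_{t\mu+(1-t)\nu}(\mathcal V)\le tH_\mu(\mathcal V)+(1-t)H_\nu(\mathcal V)+\log2 .\tag{3}$$

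*Proof.* Let $Q$ be the set of measurable maps $q$ from $\Omega$ to probability vectors in $\mathbb R^k$ whose entries are bounded away from $0$. Put
$$\ell_q(\omega,x)=\min\{-\log q_i(\omega):(\omega,x)\in V_i\}.$$
This function is bounded and measurable. It is u.s.c. on fibres because the $V_i$ have open fibres. We claim that
$$H_\mu(\mathcal V)=\inf_{q\in Q}\int\ell_q\,d\mu.\tag{4}$$

Merging atoms does not increase entropy. So in the definition of $H_\mu(\mathcal V)$ it suffices to use partitions $\alpha=(A_1,\dots,A_k)$ with $A_i\subset V_i$. For such a partition,
$$H_\mu(\alpha)=\inf_{q\in Q}\int\sum_i1_{A_i}\,(-\log q_i)\,d\mu .$$
Here "$\le$" is Gibbs' inequality. For "$\ge$", take $q_i(\omega)=(1-\varepsilon)\mu_\omega(A_i)+\varepsilon/k$ and let $\varepsilon\to0$. Now exchange the infima over $\alpha$ and $q$. For fixed $q$, an optimal partition assigns each point to the first index attaining the minimum in $\ell_q$. This proves (4).

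Thus $H_\mu(\mathcal V)$ is an infimum of affine u.s.c. functions, so it is concave and u.s.c. Inequality (3) follows from (4) and the bound $\ell_{(q+q')/2}\le\min(\ell_q,\ell_{q'})+\log2$. ∎

For $\mu\in\mathcal M$, not necessarily invariant, define
$$\Phi_F(\mu)=H_\mu(\mathcal U_F)+\int f_F\,d\mu .$$
Each $\Phi_F$ is concave and u.s.c. The function $F\mapsto\Phi_F(\mu)$ is sub-additive, by (C1) and sub-additivity of Shannon entropy. Since $\mathcal U_{Fg}=g^{-1}\mathcal U_F$ and $\mathbb P$ is invariant, $\Phi_{Fg}(\mu)=\Phi_F(g\mu)$.

### 3.2. The set-cover estimate

**Proposition 3.2.** *Let $d=|\mathcal U|$. For every nonempty finite $F$, the function $P_F$ is measurable, and*
$$\max_{\mathcal M}\Phi_F\ \le\ \int\log P_F\,d\mathbb P\ \le\ \max_{\mathcal M}\Phi_F+2+\log(1+d|F|).$$

Step 3 of the proof is the greedy pricing argument of Lovász [Lo] and Chvátal [Ch]. Related entropy estimates for set cover appear in [CFJ].

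*Proof.* **Step 1: reduction to a finite problem** (compare [HY, Lemma 2.1]).

Let $Z$ be the set of nonempty atoms of the partition of $\mathcal E$ generated by the sets $g^{-1}U$, for $g\in F$ and $U\in\mathcal U$. Then $|Z|\le2^{d|F|}$. An atom that meets a member of $\mathcal U_F$ is contained in that member.

Call a nonempty set $B\subset Z$ *admissible* if $\bigcup B$ lies in one member of $\mathcal U_F$. Singletons are admissible, and so are nonempty subsets of admissible sets. Put
$$w_z(\omega)=\sup\{\exp f_F(\omega,x):(\omega,x)\in z\},\qquad w_B=\max_{z\in B}w_z,$$
with $\sup\emptyset=0$. These functions are finite, and they are measurable by (S). We claim that
$$P_F(\omega)=\min_\beta\sum_{B\in\beta}w_B(\omega),\tag{5}$$
where $\beta$ ranges over the partitions of $Z$ into admissible sets.

The inequality "$\le$" is clear. For the converse, let $(W_j)$ be a cover as in the definition of $P_F(\omega)$. For each $z$ with $w_z(\omega)>0$, choose $j(z)$ such that the supremum of $\exp f_F$ over $W_{j(z)}\cap z_\omega$ equals $w_z(\omega)$. The atoms with a given value $j(z)=j$ form an admissible set $B$ with $w_B(\omega)\le\sup_{W_j}\exp f_F$. Put the remaining atoms into singletons, at no cost. This proves (5), and hence the measurability of $P_F$.

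**Step 2: the left inequality.**

There are finitely many $\beta$, so we can choose a minimizer $\beta(\omega)$ in (5) measurably. For each admissible $B$, fix $V(B)\in\mathcal U_F$ containing $\bigcup B$. Label each point $(\omega,x)$ by $V(B)$, where $B\in\beta(\omega)$ contains the atom of that point. The labels define a measurable partition $\alpha$ refining $\mathcal U_F$.

Let $\mu\in\mathcal M$ and $m_B=\mu_\omega(\bigcup B)$. On $\mathcal E_\omega$, the partition $\alpha$ is coarser than the one given by $\beta(\omega)$. By Jensen's inequality,
$$H_{\mu_\omega}(\alpha)+\int f_F\,d\mu_\omega\le\sum_{B\in\beta(\omega),\ m_B>0}m_B\log\frac{w_B}{m_B}\le\log P_F(\omega).$$
Integrating over $\omega$ gives the left inequality.

**Step 3: prices.**

For the right inequality we may assume that $P_F>0$ almost everywhere. Fix such an $\omega$ and put $L=1+d|F|$.

Assign prices $y_z\ge0$ to the atoms as follows. Among the admissible sets consisting of unpriced atoms, choose a set $B$ minimizing $w_B/|B|$, breaking ties by a fixed order. Give each atom of $B$ the price $w_B/|B|$. Repeat until all atoms are priced. The prices are measurable functions of $\omega$.

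Write $y(B)=\sum_{z\in B}y_z$ and $Y=y(Z)$. The chosen sets partition $Z$, so (5) gives $Y\ge P_F(\omega)>0$.

Let $B$ be any admissible set, and list its atoms $z_1,\dots,z_r$ in the order in which they were priced. When $z_i$ was priced, the set $\{z_i,\dots,z_r\}$ was available. So $y_{z_i}\le w_B/(r-i+1)$. Since $\sum_{j\le r}1/j\le1+\log|Z|\le L$, we obtain
$$y(B)\le Lw_B\quad\text{for every admissible }B.\tag{6}$$
In particular, $y_z>0$ implies $w_z>0$.

Now let $B$ be admissible with all its prices positive. This time list its atoms so that $w_{z_1}\le\dots\le w_{z_r}$. Put $s_0=0$ and $s_i=y_{z_1}+\dots+y_{z_i}$. Applying (6) to $\{z_1,\dots,z_i\}$ gives $s_i\le Lw_{z_i}$. Therefore
$$\sum_{z\in B}y_z\log(Lw_z)\ge\sum_i(s_i-s_{i-1})\log s_i\ge\int_0^{y(B)}\log s\,ds=y(B)\big(\log y(B)-1\big).\tag{7}$$

**Step 4: the measure.**

By (S), on the set $\{w_z>0\}$ we can choose $x_z(\omega)$ measurably so that
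$$(\omega,x_z(\omega))\in z,\qquad f_F(\omega,x_z(\omega))\ge\log w_z(\omega)-1.$$
Define $\sigma\in\mathcal M$ by
$$\sigma_\omega=\sum_{z:\,y_z>0}\frac{y_z}{Y}\,\delta_{x_z(\omega)} .$$

Let $\alpha$ be any finite measurable partition refining $\mathcal U_F$. For $A\in\alpha$, the set
$$B_A=\{z:y_z>0,\ (\omega,x_z(\omega))\in A\}$$
is empty or admissible, and $\sigma_\omega(A)=y(B_A)/Y$. Summing (7) over the nonempty $B_A$ and dividing by $Y$ gives
$$\log L+\sum_{z:\,y_z>0}\frac{y_z}Y\log w_z\ge-H_{\sigma_\omega}(\alpha)+\log Y-1 .$$
Hence
$$H_{\sigma_\omega}(\alpha)+\int f_F\,d\sigma_\omega\ge\log P_F(\omega)-2-\log L.$$
Integrate over $\omega$ and take the infimum over $\alpha$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $\Psi_F:\mathcal M\to[-\infty,\infty)$ be concave and u.s.c. for each finite $F$. Assume that $F\mapsto\Psi_F(\sigma)$ is sub-additive and that $\Psi_{Fg}(\sigma)=\Psi_F(g\sigma)$. Let $(F_n)$ be a Følner sequence, let $\sigma_n\in\mathcal M$, and suppose that*
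$$\mu_n=\frac1{|F_n|}\sum_{g\in F_n}g\sigma_n\longrightarrow\mu.$$
*Then $\mu\in\mathcal M_G$, and*
$$\limsup_n\frac{\Psi_{F_n}(\sigma_n)}{|F_n|}\le\limsup_F\frac{\Psi_F(\mu)}{|F|}.$$

*Proof.* For each $g$, the difference $g\mu_n-\mu_n$ tends to $0$ in total variation. So $\mu$ is invariant.

Fix a random tiling $\tau$. For large $n$, put $\mu_n^\circ=|F_n^\circ|^{-1}\sum_{c\in F_n^\circ}c\sigma_n$. Since $|F_n^\circ|/|F_n|\to1$, we have $\mu_n^\circ\to\mu$. Let $M=\max_{\mathcal M}\Psi_{\{e\}}^+$, which is finite by compactness. Lemma 2.2 and concavity give
$$\Psi_{F_n}(\sigma_n)\le\sum_{c\in F_n^\circ}\sum_ip_i\Psi_{S_i}(c\sigma_n)+M|\partial F_n|\le|F_n^\circ|\sum_ip_i\Psi_{S_i}(\mu_n^\circ)+M|\partial F_n| .$$
By upper semicontinuity,
$$\limsup_n\frac{\Psi_{F_n}(\sigma_n)}{|F_n|}\le\sum_ip_i\Psi_{S_i}(\mu).$$
The function $F\mapsto\Psi_F(\mu)$ is invariant and sub-additive. Take the infimum over $\tau$ and apply Lemma 2.3. ∎

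Taking $\Psi_F(\sigma)=\int f_F\,d\sigma$ shows that assumption $(\spadesuit)$ of [DZ] always holds. It also extends [LY, Lemma 3.6] from abelian groups to all amenable groups.

*Proof of Theorem A.* For $\mu\in\mathcal M_G$ put
$$\Lambda(\mu)=h_\mu(\mathcal U)+\mathcal F_*(\mu)=\limsup_F\frac{\Phi_F(\mu)}{|F|}.$$
The second equality holds because the entropy term has the same limit along every Følner sequence. The left inequality of Proposition 3.2 gives $\Lambda(\mu)\le P(\mathcal F,\mathcal U)$.

Choose a Følner sequence with $|F_n|^{-1}\int\log P_{F_n}\,d\mathbb P\to P(\mathcal F,\mathcal U)$, and let $\sigma_n$ maximize $\Phi_{F_n}$. Since $G$ is infinite, $|F_n|\to\infty$. So Proposition 3.2 gives
$$\Phi_{F_n}(\sigma_n)/|F_n|\to P(\mathcal F,\mathcal U).$$
Pass to a subsequence along which the averages $\mu_n$ converge to some $\mu$. Lemma 4.1 with $\Psi=\Phi$ gives $\mu\in\mathcal M_G$ and $P(\mathcal F,\mathcal U)\le\Lambda(\mu)$. This proves the formula.

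By Lemma 2.3, $\Lambda=\inf_\tau\sum_ip_i\Phi_{S_i}$ on $\mathcal M_G$, so $\Lambda$ is u.s.c. By (3), it is convex. Its maximizers therefore form a nonempty compact face of $\mathcal M_G$; the set is convex because $\Lambda$, as an infimum of concave functions, is also concave. By the Krein–Milman theorem, this face contains an extreme point $\mu$ of $\mathcal M_G$.

Suppose that $\mathbb P$ is ergodic and that $A\subset\mathcal E$ is invariant with $0<\mu(A)<1$. The marginals of $\mu(\cdot\mid A)$ and $\mu(\cdot\mid\mathcal E\setminus A)$ are invariant and absolutely continuous with respect to $\mathbb P$. So both marginals equal $\mathbb P$, and both conditional measures lie in $\mathcal M_G$. This contradicts extremality. Hence $\mu$ is ergodic. ∎

## 5. Proof of Theorem B

We first record that $(\log P_F)$ is itself a sub-additive potential on $\Omega$.

* Taking joins of covers gives $P_{E\cup F}\le P_EP_F$ for disjoint $E,F$.
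* Each $g_\omega$ is a homeomorphism, so $P_{Fg}(\omega)=P_F(g\omega)$.
* We have $P_\emptyset=1$ and $\log P_{\{e\}}\le b+\log|\mathcal U|$.

If $\mathcal F$ satisfies (C3), then so does $(\log P_F)$, because $\mathcal U_{E\cup\{g\}}$ refines $\mathcal U_E$.

In particular, both $a(F)=\int\log P_F\,d\mathbb P$ and $a(F)=\int f_F\,d\mu$, for $\mu\in\mathcal M_G$, are invariant and sub-additive.

**Part (1).** Under (C3), the function $a(F)+|F|\int b'\,d\mathbb P$ is monotone in both cases. The Ornstein–Weiss lemma applies.

**Packing density.** Adding one point to $E$ increases $n_T(E)$ by at most $|T|$. So $E\mapsto|T||E|-n_T(E)$ is invariant, sub-additive and monotone. Hence the limit $\rho(T)$ exists.

Consider a maximal disjoint family of translates $Tc\subset E$. Every $g$ with $Tg\subset E$ lies in one of the sets $T^{-1}Tc$. It follows that
$$\rho(T)\ge|T|/|T^{-1}T|>0.\tag{8}$$

**Part (2), sufficiency.** Let $\rho_0=\inf_n\rho(F_n)>0$, and let $a$ be invariant and sub-additive. It suffices to show that $\liminf_na(F_n)/|F_n|\ge\bar a$. We may assume $\bar a>-\infty$.

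Fix a random tiling $\tau$, and put
$$\eta=\tau(a)-\bar a\ge0,\qquad a_0(F)=a(F)-\tau(a)|F|.$$
Then $\tau(a_0)=0$ and $\overline{a_0}=-\eta$. Lemma 2.2 gives $a_0(R)\le M|\partial R|$ for every finite $R$, where $M=a_0(\{e\})^+$.

Fix $T$. Split a finite set $E$ into $n_T(E)/|T|$ disjoint translates of $T$ and a remainder $R$. By sub-additivity and (2),
$$a_0(E)\le\frac{n_T(E)}{|T|}\big(a_0(T)+M|\partial T|\big)+M|\partial E| .$$
Divide by $|E|$ and take the upper limit over $E$. This gives
$$-\eta\le\rho(T)\,\frac{a_0(T)+M|\partial T|}{|T|}.$$
Taking $T=F_n$, we obtain
$$\liminf_n\frac{a(F_n)}{|F_n|}\ge\tau(a)-\frac\eta{\rho_0}\ge\bar a-\frac\eta{\rho_0}.$$
By Lemma 2.3, $\eta$ can be made arbitrarily small.

**Part (3).** By (8), the hypothesis gives $\liminf_n\rho(F_n)=0$. So we can choose inductively a subsequence $(T_k)_{k\ge1}$ with $|T_k|$ strictly increasing, with $\rho(T_k)<2^{-k-1}$, and with
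$$n_{T_j}(T_k)\le2^{-j-1}|T_k|\qquad(j<k).$$

Let $X=G\cup\{\infty\}$ be the one-point compactification, with $G$ acting by left multiplication and fixing $\infty$. Its only invariant probability measure is $\mu=\delta_\infty$.

A *block* is a right translate of some $T_k$. A block $B$ is *allowed at $x$* if $x=\infty$, or if $x\in G$ and $Bx\notin\{T_1,T_2,\dots\}$. Let $-f_E(x)$ be the largest cardinality of a disjoint union of blocks that are contained in $E$ and allowed at $x$.

Condition (C1) is clear. Condition (C2) holds because $Bg$ is allowed at $x$ exactly when $B$ is allowed at $gx$. A finite set $E$ contains finitely many blocks, and each block is allowed at all but finitely many points. So $f_E$ is continuous.

We have $f_{T_k}(\infty)=-|T_k|$. On the other hand, a block contained in $T_k$ and allowed at $e$ must be a translate of some $T_j$ with $j<k$. Hence
$$f_{T_k}(e)\ge-\sum_{j<k}n_{T_j}(T_k)\ge-|T_k|/2 .$$
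For $\mathcal U=\{X\}$ we have $\log P_F=\max_Xf_F$ and $h_\mu(\mathcal U)=0$. This proves (3).

**Part (2), necessity.** If $(F_n)$ computed the potential just constructed, Theorem A would give $-1\ge-\frac12$. ∎

**Remark.** Sequences with $\rho(F_n)\to0$ exist already in $\mathbb Z$. Take
$$F_n=\{0,1,\dots,n^2-1\}\cup\{n^2,2n^2,\dots,n^3\}.$$
This is a Følner sequence. The set $F_n-F_n$ contains every integer in $[-n^3,n^3]$, so $\rho(F_n)\le(n^2+n)/n^3$.

The example also shows that (C3) cannot be dropped from Theorem C(a). The constants $u_F=f_F(\infty)$ satisfy $u_{T_k}/|T_k|=-1$, while Theorem A gives $\limsup_Fu_F/|F|\ge-\frac12$. Alternate between sets $T_k$ and terms of a Følner sequence realizing this upper limit, taking each new set sufficiently invariant. The result is a tempered Følner sequence along which $u_F/|F|$ diverges.

## 6. Proof of Theorem C

Write $\Sigma_F\varphi=\sum_{g\in F}\varphi\circ g$, and let $\mathcal I$ be the $\sigma$-algebra of invariant subsets of $\Omega$. We use Lindenstrauss's ergodic theorem [L]: along a tempered Følner sequence, $\Sigma_{F_n}\varphi/|F_n|\to\mathbb E(\varphi\mid\mathcal I)$ almost everywhere and in $L^1$, for every $\varphi\in L^1$.

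We also need his random covering lemma and its classical Vitali analogue, and we include the proofs. The symbols $\mathbf E$ and $\Pr$ refer to the auxiliary randomness.

**Lemma 6.1.** *Let $(F_n)$ be tempered with constant $M_0$. Let $0<\delta<1$ and $\kappa=(M_0+1/\delta)^{-1}$. Let $I\subset G$ be finite, let $n:I\to\mathbb N$, and put $T_g=F_{n(g)}g$. There is a random set $J\subset I$ such that*

*(i) $\mathbf E\sum_{g\in J}|T_g|\ge\kappa|I|$;*

*(ii) $\mathbf E\,\#\{g\in J:h\in T_g\}\le(1+\delta)\Pr\big(h\in\bigcup_{g\in J}T_g\big)$ for every $h\in G$.*

*If $(F_n)$ is Tempelman with constant $M_0$, then (i) holds for a nonrandom $J$ whose sets $T_g$ are pairwise disjoint.*

*Proof.* Treat the values $j$ of $n(\cdot)$ in decreasing order. Let $I_j$ consist of those $g$ with $n(g)=j$ for which $T_g$ misses every set selected at a higher level. Select each element of $I_j$ independently with probability $\delta/|F_j|$. Let $J$ be the set of all selected elements. Then
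$$\mathbf E\sum_{g\in J}|T_g|=\delta\,\mathbf E\sum_j|I_j|.$$
Every element of $I\setminus\bigcup_jI_j$ lies in $\bigcup_{k<n(g)}F_k^{-1}F_{n(g)}g$ for some $g\in J$. Hence
$$|I|\le\sum_j|I_j|+M_0\sum_{g\in J}|T_g|.$$
Taking expectations gives (i).

Let $N_j$ count the selected $g$ of level $j$ with $h\in T_g$. There are at most $|F_j|$ candidates. So, conditionally on the higher levels, $N_j$ is binomial with some mean $m\le\delta$. It is nonzero with conditional probability at least
$$1-\exp(-m)\ge\frac m{1+m}\ge\frac m{1+\delta}.$$
The events $\{N_j\ge1\}$ are disjoint. Taking expectations and summing over $j$ gives (ii).

In the Tempelman case, go through $I$ in decreasing order of $n(g)$, and select $g$ whenever $T_g$ misses all sets selected before. Then
$$I\subset\bigcup_{g\in J}\ \bigcup_{k\le n(g)}F_k^{-1}F_{n(g)}g,$$
so $|I|\le M_0\sum_{g\in J}|T_g|$. ∎

*Proof of Theorem C.* In case (a), replace $u_F$ by $u_F+\Sigma_Fb'$. By the ergodic theorem, this does not affect the assertion. So in case (a) we may assume that $u_F$ is monotone in $F$. It is then nonnegative, and sub-additive for overlapping unions as well.

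For a random tiling $\tau$, put $\varphi_\tau=\sum_ip_iu_{S_i}$. By Lemma 2.3,
$$\gamma=\inf_\tau\int\varphi_\tau\,d\mathbb P.\tag{9}$$

**Step 1: the upper bound.** Fix $\tau$ and an integrable function $\varphi\ge\varphi_\tau$. Put $\psi=|\varphi|+u_{\{e\}}^+$. Lemma 2.2 and (2) give, almost everywhere and for all finite $F$,
$$u_F\le\Sigma_F\varphi+\Sigma_{\partial F}\psi.\tag{10}$$

Since $\partial F_n\subset DF_n$, for every $t>0$ we have
$$\Sigma_{\partial F_n}\psi\le t|\partial F_n|+\sum_{s\in D}\Sigma_{F_n}\big((\psi-t)^+\circ s\big).$$
So $\limsup_n\Sigma_{\partial F_n}\psi/|F_n|\le|D|\,\mathbb E((\psi-t)^+\mid\mathcal I)$. Letting $t\to\infty$, we get almost everywhere
$$\frac{\Sigma_{\partial F_n}\psi}{|F_n|}\to0,\qquad\text{and hence}\qquad\limsup_n\frac{u_{F_n}}{|F_n|}\le\mathbb E(\varphi\mid\mathcal I).\tag{11}$$

If $\mathbb P$ is ergodic and $\gamma=-\infty$, apply (11) to the functions $\varphi=\max(\varphi_\tau,-t)$ and use (9). This settles that case. From now on $\gamma>-\infty$, so every $\varphi_\tau$ is integrable.

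**Step 2: a maximal inequality.** As in [AK], we estimate the gap between $u_F$ and an additive approximation.

Take $\varphi=\varphi_\tau$, and fix $\lambda>0$ and $\delta\in(0,1)$. Put $\theta=1/(1+\delta)$ in case (a) and $\theta=1$ in case (b). Define
$$v_F=\theta\,\Sigma_F\varphi-\Sigma_{\partial F}\psi-u_F,\qquad A_N=\{\omega:v_{F_n}(\omega)>\lambda|F_n|\text{ for some }n\le N\}.$$
Note that $v_{Fg}=v_F\circ g$. With $\kappa$ as in Lemma 6.1, we claim that
$$\lambda\kappa\,\mathbb P(A_N)\le\int\varphi_\tau\,d\mathbb P-\gamma.\tag{12}$$

Fix a finite set $E$ and a point $\omega$ at which (10) holds and all translates of $\psi$ are finite. Let
$$E'=\{g:F_ng\subset E\text{ for all }n\le N\},\qquad I=\{g\in E':g\omega\in A_N\}.$$
For each $g\in I$, choose $n(g)\le N$ so that $T_g=F_{n(g)}g$ satisfies $v_{T_g}(\omega)>\lambda|T_g|$. Take $J$ from Lemma 6.1, using the disjoint version in case (b). Put $U=\bigcup_{g\in J}T_g\subset E$.

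In both cases $u_E\le\sum_{g\in J}u_{T_g}+u_{E\setminus U}$. Apply (10) to $E\setminus U$ and use (2). At $\omega$ we get
$$u_E\le\Sigma_E\varphi+\Sigma_{\partial E}\psi-\Sigma_U\varphi+\sum_{g\in J}\big(u_{T_g}+\Sigma_{\partial T_g}\psi\big).$$
Moreover,
$$\mathbf E\,\Sigma_U\varphi\ge\theta\,\mathbf E\sum_{g\in J}\Sigma_{T_g}\varphi.$$
In case (a) this follows from Lemma 6.1(ii) and $\varphi\ge0$. In case (b) it is an equality, by disjointness.

Averaging over $J$ and using Lemma 6.1(i), we obtain
$$u_E\le\Sigma_E\varphi+\Sigma_{\partial E}\psi-\mathbf E\sum_{g\in J}v_{T_g}\le\Sigma_E\varphi+\Sigma_{\partial E}\psi-\lambda\kappa\,\Sigma_{E'}1_{A_N}.$$
The two outer expressions do not involve $J$ and are measurable in $\omega$. Integrating them gives
$$\int u_E\,d\mathbb P\le|E|\int\varphi\,d\mathbb P+|\partial E|\int\psi\,d\mathbb P-\lambda\kappa|E'|\,\mathbb P(A_N).$$
Along Følner sequences, $|E'|/|E|\to1$ and $|\partial E|/|E|\to0$. Dividing by $|E|$ and taking the upper limit proves (12).

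**Step 3: almost everywhere convergence.** Choose tilings $\tau_k$ with $\int\varphi_{\tau_k}\,d\mathbb P\to\gamma$, and put
$$u^*=\inf_k\mathbb E(\varphi_{\tau_k}\mid\mathcal I).$$
This function is invariant and satisfies $\int u^*\,d\mathbb P\le\gamma$. By (11), $\limsup_nu_{F_n}/|F_n|\le u^*$ almost everywhere.

Apply (12) to $\tau_k$ and let $N\to\infty$. Outside a set of measure at most $(\int\varphi_{\tau_k}\,d\mathbb P-\gamma)/(\lambda\kappa)$, we have $v_{F_n}\le\lambda|F_n|$ for all $n$. There, by (11) and the ergodic theorem,
$$\liminf_n\frac{u_{F_n}}{|F_n|}\ge\theta\,\mathbb E(\varphi_{\tau_k}\mid\mathcal I)-\lambda\ge\theta u^*-\lambda .$$
The constant $\kappa$ does not depend on $k$. Letting $k\to\infty$ shows that $\liminf_nu_{F_n}/|F_n|\ge\theta u^*-\lambda$ almost everywhere. Now let $\lambda,\delta\to0$. We conclude that $u_{F_n}/|F_n|\to u^*$ almost everywhere.

**Step 4: convergence in $L^1$.** By Theorem B, $|F_n|^{-1}\int u_{F_n}\,d\mathbb P\to\gamma$. In case (b) this uses (8), which gives $\rho(F_n)\ge1/M_0$.

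The functions
$$\xi_n=\frac{\Sigma_{F_n}u_{\{e\}}^+-u_{F_n}}{|F_n|}$$
are nonnegative and converge almost everywhere to $\xi=\mathbb E(u_{\{e\}}^+\mid\mathcal I)-u^*$. Also
$$\lim_n\int\xi_n\,d\mathbb P=\int u_{\{e\}}^+\,d\mathbb P-\gamma\le\int\xi\,d\mathbb P .$$
Fatou's lemma forces equality, so $\int u^*\,d\mathbb P=\gamma$. Scheffé's lemma then gives $\xi_n\to\xi$ in $L^1$. Hence $u_{F_n}/|F_n|\to u^*$ in $L^1$. If $\mathbb P$ is ergodic, then $u^*=\gamma$.

The last assertion of Theorem C follows by taking $u_F=\log P_F$, as at the start of Section 5, and applying Theorem A. ∎
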